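\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Theorem}{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of nonuniqueness for the vacuum Einstein conformal constraint equations with positive Yamabe invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of T.~C.~Nguyen \cite{NguyenProgress} that the vacuum conformal equations have at least two solutions for a class of Yamabe-positive seed data. Both solutions come from Schauder's fixed point theorem, and all the nonlinear estimates come from the subadditivity of the solution map of the Lichnerowicz equation.
\end{abstract}

\section{Introduction}

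Let $M$ be a closed connected smooth manifold of dimension $n\ge3$. A metric $\widetilde g$ and a symmetric $2$-tensor $\widetilde K$ on $M$ are initial data for a vacuum spacetime when they satisfy the \textit{constraint equations}
$$
R_{\widetilde g}-|\widetilde K|^2_{\widetilde g}+(\operatorname{Tr}_{\widetilde g}\widetilde K)^2=0,
\qquad
\operatorname{div}_{\widetilde g}\widetilde K=d\operatorname{Tr}_{\widetilde g}\widetilde K .
$$
The conformal method of Lichnerowicz, Choquet-Bruhat and York starts from seed data $(g,\tau,\sigma)$, where $g$ is a metric, $\tau$ is a function and $\sigma$ is a TT-tensor (symmetric, trace-free and divergence-free). Put
$$
N=\frac{2n}{n-2},\qquad \alpha=\frac{n-1}{n},\qquad P=\frac{4(n-1)}{n-2}\Delta+R,
$$
where $\Delta=-\nabla^i\nabla_i$ and $R$ is the scalar curvature of $g$. For a $1$-form $W$, put $(LW)_{ij}=\nabla_iW_j+\nabla_jW_i-\frac2n(\operatorname{div}W)g_{ij}$, and let $L^*$ be the formal adjoint of $L$. Then $\widetilde g=\varphi^{N-2}g$ and $\widetilde K=\frac\tau n\widetilde g+\varphi^{-2}(\sigma+LW)$ satisfy the constraints if $\varphi>0$ and $W$ solve the \textit{conformal equations}
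\begin{subequations}\label{CE}
\begin{align}
P\varphi+\alpha\tau^2\varphi^{N-1}&=|\sigma+LW|^2\varphi^{-N-1} &&\text{[Lichnerowicz equation]},\\
-\tfrac12L^*LW&=\alpha\varphi^Nd\tau &&\text{[vector equation]}.
\end{align}
\end{subequations}

For constant $\tau$ the system decouples and is fully understood \cite{Isenberg,MaxwellRough}. For general $\tau$, Holst--Nagy--Tsogtgerel \cite{HNT} and Maxwell \cite{MaxwellNonCMC} found a solution when $g$ is Yamabe-positive and $\sigma\not\equiv0$ is small. Dahl--Gicquaud--Humbert \cite{DGH} related solvability to a limit equation. Uniqueness under a volume bound is studied in \cite{GicquaudUniqueness,CoudrayGicquaud}, and the number of solutions is studied numerically in \cite{DHKM} and by degree theory in \cite{Anderson}.

Nguyen \cite{NguyenNonexistence} showed that uniqueness can fail for mean curvatures satisfying
\begin{equation}\label{key}
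\bigg|L\bigg(\frac{d\tau}{\tau}\bigg)\bigg|\le c\,\bigg|\frac{d\tau}{\tau}\bigg|^2 .
\end{equation}
Examples go back to \cite[Proposition 1.6]{DGH}. In \cite{NguyenProgress} he strengthened his result to the following theorem.

\begin{Theorem}[Nguyen]\label{main}
Let $p>n$, and let $g\in W^{2,p}$ be a Yamabe-positive metric on $M$ without conformal Killing vector fields. Let $\sigma\in W^{1,p}$ be a nonzero TT-tensor. Let $\tau\in W^{1,p}$ be nonconstant and of one sign, and suppose that \eqref{key} holds for some $c>0$.
\begin{itemize}
\item[1.] For each $a>\frac c2\sqrt{\frac n{n-1}}$ there is $t_0=t_0(g,\tau,\sigma,a)>0$ such that \eqref{CE} has at least two solutions for the data $(g,t\tau^a,\sigma)$ whenever $0<t<t_0$.
\item[2.] If $|\tau|<1$, there is $a_0=a_0(g,\tau,\sigma,c)$ such that \eqref{CE} has at least two solutions for the data $(g,\tau^a,\sigma)$ whenever $a>a_0$.
\end{itemize}
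\end{Theorem}

Two conventions are tacit in \cite{NguyenProgress}. First, $\tau$ is nonconstant: a constant satisfies \eqref{key}, but then the solution is unique. Second, $\tau$ has no zeros. This is presupposed by the quotient in \eqref{key}, is used in the rescaling argument of \cite{NguyenProgress}, and is a standing assumption in \cite{NguyenNonexistence}. For negative $\tau$ we read $\tau^a$ as $\pm|\tau|^a$. Since \eqref{CE} is invariant under $(\tau,\sigma,W)\mapsto(-\tau,-\sigma,-W)$, we take $\tau>0$ from now on. In \eqref{key} the derivative is taken in the weak sense and the inequality holds almost everywhere.

The only earlier proof known to us is that of \cite{NguyenProgress}. It develops a fixed point theorem for half-continuous maps and applies it, for each assertion separately, to a family of operators built from an extremal solution of an auxiliary system. It also takes the small solution from \cite{NguyenFixedPoint} and the rescaling analysis from \cite{DGH,NguyenFixedPoint}. We keep the seed data fixed, work with a single continuous operator, and prove all the nonlinear estimates directly. Besides Sobolev embeddings, we quote only three classical facts: Schauder's theorem, the solvability of the uncoupled Lichnerowicz equation, and the invertibility of $L^*L$.

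Several ideas are borrowed. The barrier for the small solution is essentially that of \cite{HNT,MaxwellNonCMC}. The rescaling limit in Proposition \ref{limit} is due to \cite{DGH}, although we derive it differently. Testing the vector equation against $d\tau/\tau$ comes from \cite{DGH,NguyenNonexistence}. Our a priori bound is a counterpart of \cite[Lemma 4.3]{NguyenProgress}, with the additive parameter moved from the source term to $\varphi^N$.

Section 2 contains the fixed point argument, Section 3 the estimates for the Lichnerowicz equation, and Section 4 the proof of Theorem \ref{main}.

\section{The fixed point method}

Throughout, $\|\cdot\|$ is the supremum norm, $f_+=\max\{f,0\}$, and $\mathcal C$ is the cone of nonnegative continuous functions on $M$. A map is called \textit{compact} if it is continuous and sends bounded sets to precompact sets. We recall Schauder's theorem.

\begin{theorem}[see \cite{GT}, Corollary 11.2]\label{schauder}
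A continuous self-map of a nonempty closed convex subset of a Banach space has a fixed point if its image is precompact.
\end{theorem}

The next lemma is a form of Krasnosel'skii's theorem on cone expansion \cite{Krasnoselskii,Amann}. That such results follow from Theorem \ref{schauder} is also known \cite{Kwong}. In the cone $\mathcal C$ one explicit formula suffices.

\begin{lemma}\label{two}
Let $T:\mathcal C\to\mathcal C$ be compact and let $r>0$. Suppose that
\begin{itemize}
\item[(i)] $\|T(u)\|<r$ whenever $\|u\|\le r$;
\item[(ii)] the set of $u\in\mathcal C$ such that $u=T(u)+s$ for some constant $s\ge0$ is bounded.
\end{itemize}
Then $T$ has fixed points $u_1,u_2$ with $\|u_1\|<r<\|u_2\|$.
\end{lemma}

\begin{proof}
Theorem \ref{schauder} and (i) give $u_1$. For $u_2$, choose $b>r$ larger than the bound in (ii). Let $m(u)$ be the point of $[r,b]$ nearest to $2\|u\|-\|T(u)\|$, and put
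$$
S(u)=\big(T(u)-\|T(u)\|+m(u)\big)_+ .
$$
Then $\|S(u)\|=m(u)\le b$. Moreover $S$ is compact, being a continuous function of $(T(u),m(u))$. So $S$ has a fixed point $u$ in $\{u\in\mathcal C:\|u\|\le b\}$, and $\|u\|=m(u)$.

If $\|T(u)\|>\|u\|$, then $2\|u\|-\|T(u)\|<m(u)$, which forces $m(u)=r$. This contradicts (i).

If $\|T(u)\|<\|u\|$, then $2\|u\|-\|T(u)\|>m(u)$, which forces $m(u)=b$. Then $\|u\|=b$ and $u=T(u)+s$ with $s=b-\|T(u)\|>0$. This contradicts the choice of $b$.

Hence $\|T(u)\|=\|u\|=m(u)$, so $u=S(u)=T(u)$. Finally $\|u\|\ge r$, and (i) excludes equality.
\end{proof}

\section{The Lichnerowicz equation}

In this section $g\in W^{2,p}$, $p>n$, has positive Yamabe invariant $\mathcal Y_g$. Thus
\begin{equation}\label{yamabe}
\int_M\Big(\frac{4(n-1)}{n-2}|dv|^2+Rv^2\Big)\ge\mathcal Y_g\|v\|_{L^N}^2\qquad\text{for all }v\in W^{1,2}.
\end{equation}
For positive $\varphi\in W^{2,p}$ write
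$$
F(\varphi)=\varphi^{N+1}P\varphi+\alpha\tau^2\varphi^{2N},
$$
so that the Lichnerowicz equation with source $h$ reads $F(\varphi)=h$. The following is classical.

\begin{theorem}[see \cite{Isenberg,MaxwellRough,GicquaudLichnerowicz}]\label{lich}
For every continuous $\tau$ and every $h\in\mathcal C\setminus\{0\}$, the equation $F(\varphi)=h$ has a unique positive solution $\varphi\in W^{2,p}$.
\end{theorem}

The case $\tau\equiv0$, $h\equiv1$ provides a positive function $\theta\in W^{2,p}$, depending only on $g$, with $P\theta=\theta^{-N-1}$. Now fix a continuous $\tau>0$. Denote the solution of $F(\varphi)=h$ by $\Phi(h)$, and set $\Phi(0)=0$. The map $\Phi$ is monotone and subadditive, in the following sense.

\begin{lemma}\label{subadd}
If $h,h_1,h_2\in\mathcal C$ and $h\le h_1+h_2$, then $\Phi(h)\le\Phi(h_1)+\Phi(h_2)$.
\end{lemma}

\begin{proof}
Let $\varphi=\Phi(h)$, $\varphi_j=\Phi(h_j)$ and $v=\varphi-\varphi_1-\varphi_2$. On the set $\{v>0\}$ we have
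$$
h\varphi^{-N-1}\le h_1\varphi_1^{-N-1}+h_2\varphi_2^{-N-1}
\qquad\text{and}\qquad
\varphi^{N-1}\ge\varphi_1^{N-1}+\varphi_2^{N-1},
$$
where a term with $h_j\equiv0$ is read as $0$. The three equations therefore give $Pv\le0$ almost everywhere on this set. By \eqref{yamabe}, $\mathcal Y_g\|v_+\|_{L^N}^2\le\int_Mv_+Pv\le0$, so $v\le0$.
\end{proof}

\begin{proposition}\label{holder}
There is $C=C(g,\tau)$ such that, for all $h_1,h_2\in\mathcal C$,
\begin{align}
\|\Phi(h_1)-\Phi(h_2)\|&\le\|\theta\|\,\|h_1-h_2\|^{\frac1{N+2}},\label{est1}\\
\|\Phi(h_1)-\Phi(h_2)\|&\le C\,\|h_1-h_2\|^{\frac1{2N}}.\label{est2}
\end{align}
\end{proposition}

\begin{proof}
Let $k=\|h_1-h_2\|$, which we may assume positive. For $\delta>0$ the function
$$
F(\delta\theta)=\delta^{N+2}+\alpha\tau^2\theta^{2N}\delta^{2N}
$$
belongs to $\mathcal C$, and $\Phi(F(\delta\theta))=\delta\theta$. If $F(\delta\theta)\ge k$, Lemma \ref{subadd} gives $\Phi(h_1)\le\Phi(h_2)+\delta\theta$, and likewise with $h_1$ and $h_2$ exchanged. Choosing $\delta^{N+2}=k$ yields \eqref{est1}. Choosing $\delta^{2N}=k/\min(\alpha\tau^2\theta^{2N})$ yields \eqref{est2}.
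\end{proof}

Estimate \eqref{est2} is invariant under the scaling $(\varphi,h)\mapsto(\lambda\varphi,\lambda^{2N}h)$. The behaviour of $\Phi$ for large sources can therefore be read off from explicit solutions.

\begin{proposition}\label{limit}
Let $\mu_i\to+\infty$ and $w_i\in\mathcal C$, and suppose that $w_i/\mu_i\to w$ uniformly. Then
$$
\frac{\Phi(w_i^2)^N}{\mu_i}\longrightarrow\frac{w}{\sqrt\alpha\,\tau}\qquad\text{uniformly.}
$$
\end{proposition}

\begin{proof}
Put $\lambda_i=\mu_i^{1/N}$ and $f=\big(w/(\sqrt\alpha\,\tau)\big)^{1/N}$. We must show that $\Phi(w_i^2)/\lambda_i\to f$. Let $\psi=\chi\theta$, with $\chi$ smooth and positive. Since $g$ and $\theta$ are $C^1$, the function
$$
P\psi=\chi\theta^{-N-1}+\frac{4(n-1)}{n-2}\big(\theta\Delta\chi-2\langle d\theta,d\chi\rangle\big)
$$
is continuous. Hence
$$
\lambda_i^{-2N}F(\lambda_i\psi)=\lambda_i^{2-N}\psi^{N+1}P\psi+\alpha\tau^2\psi^{2N}\longrightarrow\alpha\tau^2\psi^{2N}>0\qquad\text{uniformly.}
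$$
For large $i$ we thus have $F(\lambda_i\psi)\in\mathcal C$ and $\Phi(F(\lambda_i\psi))=\lambda_i\psi$. Apply \eqref{est2} to $w_i^2$ and $F(\lambda_i\psi)$, and divide by $\lambda_i$. As $\lambda_i^{-2N}w_i^2\to\alpha\tau^2f^{2N}$, we obtain
$$
\limsup_{i\to\infty}\big\|\Phi(w_i^2)/\lambda_i-f\big\|\le\|\psi-f\|+C\big\|\alpha\tau^2(f^{2N}-\psi^{2N})\big\|^{\frac1{2N}} .
$$
The right-hand side can be made arbitrarily small, because the functions $\chi\theta$ are dense in $\mathcal C$.
\end{proof}

\section{The proof of Theorem \ref{main}}

Both assertions follow from one statement about fixed seed data.

\begin{theorem}\label{fixeddata}
Let $g$ be as in Theorem \ref{main}. There is $\epsilon=\epsilon(g,p)>0$ with the following property. Let $\sigma\in W^{1,p}$ be a nonzero TT-tensor, and let $\tau\in W^{1,p}$ be positive and nonconstant. If \eqref{key} holds with $0<c<2\sqrt\alpha$ and if
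\begin{equation}\label{small}
\|d\tau\|_{L^p}^{n-1}\,\|\sigma\|<\epsilon,
\end{equation}
then \eqref{CE} has at least two solutions $(\varphi,W)\in W^{2,p}\times W^{2,p}$ with $\varphi>0$.
\end{theorem}

\begin{proof}
We apply Lemma \ref{two} to the unknown $u=\varphi^N$.

\medskip
\textit{Step 1. The operator.} Since $g$ has no conformal Killing vector fields, $L^*L:W^{2,p}\to L^p$ is an isomorphism (see for instance \cite[Proposition 6]{CoudrayGicquaud}). For $u\in C^0$ define $W_u\in W^{2,p}$ by
\begin{equation}\label{vector}
-\tfrac12L^*LW_u=\alpha u\,d\tau .
\end{equation}
The embedding $W^{1,p}\subset C^0$ is compact. So $u\mapsto LW_u$ is a compact linear map between spaces of continuous sections, and
\begin{equation}\label{LW}
\|LW_u\|\le C_0\|d\tau\|_{L^p}\|u\|,\qquad C_0=C_0(g,p).
\end{equation}
By \eqref{est1}, $\Phi$ is continuous on the closed cone $\mathcal C$. Hence
$$
T(u)=\Phi\big(|\sigma+LW_u|^2\big)^N
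$$
defines a compact map $T:\mathcal C\to\mathcal C$. The tensor $\sigma+LW_u$ is never identically zero, since $\sigma\not\equiv0$ is $L^2$-orthogonal to $LW_u$. Every fixed point $u$ of $T$ is therefore positive and gives a solution $(u^{1/N},W_u)$ of \eqref{CE}. It remains to check (i) and (ii) of Lemma \ref{two}.

\medskip
\textit{Step 2. Condition (i).} Since $\frac{2N}{N+2}=\frac n{n-1}$, estimate \eqref{est1} with $h_2=0$ and \eqref{LW} give
$$
\|T(u)\|\le\|\theta\|^N\big(\|\sigma\|+C_0\|d\tau\|_{L^p}\|u\|\big)^{\frac n{n-1}} .
$$
Take
$$
r=\|\theta\|^N\big(2\|\sigma\|\big)^{\frac n{n-1}},\qquad\epsilon=2^{-n}\big(C_0\|\theta\|^N\big)^{1-n}.
$$
Then \eqref{small} says exactly that $C_0\|d\tau\|_{L^p}\,r<\|\sigma\|$. So $\|u\|\le r$ implies $\|T(u)\|<r$.

\medskip
\textit{Step 3. Condition (ii).} Suppose that $u_i=T(u_i)+s_i$ with constants $s_i\ge0$, and that $\mu_i=\|u_i\|\to+\infty$. We have $0\le s_i\le\mu_i$, and $u\mapsto LW_u$ is linear and compact. Along a subsequence, therefore, $s_i/\mu_i\to s\ge0$ and $LW_{u_i}/\mu_i$ converges uniformly to a tensor $A$. Proposition \ref{limit} with $w_i=|\sigma+LW_{u_i}|$ shows that $u_i/\mu_i$ converges uniformly to $u=|A|/(\sqrt\alpha\,\tau)+s$. By \eqref{LW} and linearity, $A=LW_u$. Thus
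\begin{equation}\label{limiteq}
u=\frac{|LW_u|}{\sqrt\alpha\,\tau}+s,\qquad\|u\|=1 .
\end{equation}

Pair \eqref{vector} with $X=d\tau/\tau$ and integrate by parts. This is justified by approximating $LW_u$ in $W^{1,p}\subset C^0$, since $X\in L^p$ and, by \eqref{key}, $LX\in L^1$. Using \eqref{key} and then \eqref{limiteq}, we get
$$
\alpha\int_M\tau u|X|^2=-\frac12\int_M\langle LW_u,LX\rangle\le\frac c2\int_M|LW_u|\,|X|^2\le\frac c2\sqrt\alpha\int_M\tau u|X|^2 .
$$
Since $c<2\sqrt\alpha$, it follows that $u\,d\tau=0$ almost everywhere. Then $W_u=0$ by \eqref{vector}, so $u\equiv1$ by \eqref{limiteq}. Hence $d\tau=0$, which is impossible because $\tau$ is nonconstant. This proves (ii), and Lemma \ref{two} gives two distinct solutions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $t>0$ and $a>\frac c2\sqrt{\frac n{n-1}}$. The function $\widehat\tau=t\tau^a\in W^{1,p}$ is positive and nonconstant, and $d\widehat\tau/\widehat\tau=a\,d\tau/\tau$. So $\widehat\tau$ satisfies \eqref{key} with the constant $c/a<2\sqrt\alpha$. By Theorem \ref{fixeddata}, it is enough that $\|d\widehat\tau\|_{L^p}^{n-1}\|\sigma\|<\epsilon$.

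In the first assertion $a$ is fixed, and $\|d\widehat\tau\|_{L^p}=t\|d\tau^a\|_{L^p}\to0$ as $t\to0$. In the second, $t=1$ and $\|\tau\|<1$, so for $a\ge1$
$$
\|d\widehat\tau\|_{L^p}\le a\|\tau\|^{a-1}\|d\tau\|_{L^p}\longrightarrow0\qquad\text{as }a\to+\infty .
$$
The thresholds $t_0$ and $a_0$ obtained in this way depend only on the stated data.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Amann} H.~Amann, Fixed point equations and nonlinear eigenvalue problems in ordered Banach spaces, \textit{SIAM Rev.} 18 (1976), 620--709.

\bibitem{Anderson} M.~T.~Anderson, On the conformal method for the Einstein constraint equations, arXiv:1812.06320.

\bibitem{CoudrayGicquaud} A.~Coudray and R.~Gicquaud, A new approach towards the construction of initial data in general relativity with positive Yamabe invariant and arbitrary mean curvature, arXiv:2603.21214.

\bibitem{DGH} M.~Dahl, R.~Gicquaud and E.~Humbert, A limit equation associated to the solvability of the vacuum Einstein constraint equations by using the conformal method, \textit{Duke Math. J.} 161 (2012), 2669--2697.

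\bibitem{DHKM} J.~Dilts, M.~Holst, T.~Kozareva and D.~Maxwell, Numerical bifurcation analysis of the conformal method, arXiv:1710.03201.

\bibitem{GicquaudLichnerowicz} R.~Gicquaud, Existence of solutions to the Lichnerowicz equation: a new proof, arXiv:1911.06381.

\bibitem{GicquaudUniqueness} R.~Gicquaud, What uniqueness for the Holst-Nagy-Tsogtgerel--Maxwell solutions to the Einstein conformal constraint equations?, arXiv:2401.07225.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \textit{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem{HNT} M.~Holst, G.~Nagy and G.~Tsogtgerel, Rough solutions of the Einstein constraints on closed manifolds without near-CMC conditions, \textit{Comm. Math. Phys.} 288 (2009), 547--613.

\bibitem{Isenberg} J.~Isenberg, Constant mean curvature solutions of the Einstein constraint equations on closed manifolds, \textit{Class. Quantum Grav.} 12 (1995), 2249--2274.

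\bibitem{Krasnoselskii} M.~A.~Krasnosel'skii, \textit{Positive Solutions of Operator Equations}, Noordhoff, 1964.

\bibitem{Kwong} M.~K.~Kwong, On Krasnoselskii's cone fixed point theorem, \textit{Fixed Point Theory Appl.} (2008), Article ID 164537.

\bibitem{MaxwellRough} D.~Maxwell, Rough solutions of the Einstein constraint equations on compact manifolds, \textit{J. Hyperbolic Differ. Equ.} 2 (2005), 521--546.

\bibitem{MaxwellNonCMC} D.~Maxwell, A class of solutions of the vacuum Einstein constraint equations with freely specified mean curvature, \textit{Math. Res. Lett.} 16 (2009), 627--645.

\bibitem{NguyenFixedPoint} T.~C.~Nguyen, Applications of fixed point theorems to the vacuum Einstein constraint equations with non-constant mean curvature, \textit{Ann. Henri Poincar\'e} 17 (2016), 2237--2263.

\bibitem{NguyenNonexistence} T.~C.~Nguyen, Nonexistence and nonuniqueness results for solutions to the vacuum Einstein conformal constraint equations, arXiv:1507.01081.

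\bibitem{NguyenProgress} T.~C.~Nguyen, Progress on nonuniqueness of solutions to the vacuum Einstein conformal constraint equations with positive Yamabe invariant, arXiv:1802.00077.

\end{thebibliography}

\end{document}
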